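\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\lm}{\lambda}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The two-disk theorem for Dirac operators]
{An elementary proof of the two-disk theorem for non-selfadjoint Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a calculus proof of the theorem of Cuenin, Laptev and Tretter that a non-Hermitian potential $V$ with $\|V\|_1<1$ confines the eigenvalues of the one-dimensional Dirac operator to two disks. The eigenvalue equation is integrated from both ends of a bounded interval, and one algebraic identity turns the result into the disks. Unbounded potentials and embedded eigenvalues need no separate treatment. A refinement gives the optimal disks for integrable potentials and raises the threshold for $\|V\|_1$ from $1$ to $\pi/2$.
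\end{abstract}

\maketitle

\section{Introduction}

Since the work of Abramov, Aslanyan and Davies \cite{AAD} on Schr\"odinger operators, much effort has gone into locating the eigenvalues of non-selfadjoint operators by means of integral norms of the potential. For Dirac operators, the basic result is due to Cuenin, Laptev and Tretter \cite{CLT}. In units where $\hbar=c=1$, it concerns
\begin{equation}\label{eq:H}
H=H_0+V,\quad H_0=-\I\sigma_1\frac{\rd}{\rd x}+m\sigma_3,\quad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
in $L^2(\R,\C^2)$, with $m\ge0$ and a complex $2\times2$ matrix potential $V$. If
\[
\|V\|_1:=\int_\R\|V(x)\|\rd x<1,
\]
then, by \cite[Theorem 2.1]{CLT}, the discrete spectrum of $H$ lies in two explicit disks, and $\sigma(H)=\R$ if $m=0$. Our purpose is to prove this theorem more simply.

The original proof factorizes $V$, applies the Birman--Schwinger principle, estimates the Birman--Schwinger operator through the free resolvent kernel, and finds the disks as the M\"obius image of the complement of an annulus. It also relies on the stability of the essential spectrum, on analytic Fredholm theory and, for unbounded $V$, on an abstract construction of $H$ from a resolvent formula. We know of no other proof. Later work on the half-line \cite{C}, on weak coupling \cite{CS}, on the lattice \cite{CIKS} and in higher dimensions \cite{DFS} also rests on the Birman--Schwinger principle.

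Our proof of the enclosure uses none of these tools. Two scalar-type differential equations and the triangle inequality show that every eigenvalue $z$ satisfies
\begin{equation}\label{eq:key}
2\,|z^2-m^2|^{1/2}\le\big(|z+m|+|z-m|\big)\,\|V\|_1,
\end{equation}
and the disks follow from \eqref{eq:key} by multiplying two linear factors. The statement $\sigma(H)=\R$ requires in addition only a cut-off argument and the contraction principle.

The ingredients have precedents. Integrating the growing and the decaying component of a linear system from opposite ends is a classical device, used for instance by Levinson \cite{L}. Estimating the eigenfunction itself, instead of a Birman--Schwinger operator, is the approach of Frank and Simon \cite{FS} for Schr\"odinger operators. An inequality equivalent to \eqref{eq:key} occurs in \cite{CLT} and is singled out in \cite{C}.

As a by-product, we find that for $\|V\|_1<\pi/2$ the factor $\|V\|_1$ in \eqref{eq:key} can be replaced by $\sin\|V\|_1$, and that this is optimal. The constant $\pi/2$ was found by Klaus and Shaw \cite{KS} for the Zakharov--Shabat system, where $m=0$. For nonnegative scalar $W$, the bound $z\ge m\cos\|W\|_1$ on the gap eigenvalues of $H_0-W$ is due to Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}. Our argument is a complex version of the Pr\"ufer angle method, which is used for a related selfadjoint problem in \cite[Proposition A.3]{GV}. For general complex matrix potentials the result appears to be new.

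Section \ref{sec:main} contains the complete proof of the two-disk theorem. The optimal disks are derived in Section \ref{sec:sharp}, on which nothing else depends. In Section \ref{sec:def} we check that our definition of $H$ agrees with that of \cite{CLT}.

We write $|\cdot|$ for the Euclidean norm of $\C^2$, $\|\cdot\|$ for the operator norm of a matrix, and $\|\cdot\|_p$ for the corresponding $L^p$-norms. We set $K_r(z_0):=\{z\in\C:|z-z_0|\le r\}$. The resolvent set, the spectrum and the set of all eigenvalues of $H$ are $\rho(H)$, $\sigma(H)$ and $\sigma_{\rm p}(H)$. The domain $\dom(H)$ consists of all locally absolutely continuous $f\in L^2(\R,\C^2)$ for which $-\I\sigma_1f'+m\sigma_3f+Vf$ is square integrable. For bounded $V$ this is the usual operator sum on $H^1(\R,\C^2)$.

\section{Integrable potentials}\label{sec:main}

In this section we prove \cite[Theorem 2.1]{CLT}, for all eigenvalues and not only the discrete ones.

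\begin{theorem}\label{thm:main}
Let $V\in L^1(\R,\C^{2\times2})$ with $v:=\|V\|_1<1$, and put $\gamma:=\sqrt{1-v^2}$. Then
\begin{equation}\label{eq:disks}
\sigma_{\rm p}(H)\subset K_{mr_0}(mx_0)\cup K_{mr_0}(-mx_0),\qquad
x_0:=\frac{\gamma^{-1}+\gamma}2,\quad r_0:=\frac{\gamma^{-1}-\gamma}2 .
\end{equation}
If $m=0$, then $\sigma(H)=\R$ and $H$ has no eigenvalues.
\end{theorem}

\begin{proof}
For $z\in\C$, the equation $(H-z)f=g$ reads
\begin{equation}\label{eq:ode}
f'=Af+\I\sigma_1(g-Vf),\qquad A:=\I\begin{pmatrix}0&z+m\\z-m&0\end{pmatrix}.
\end{equation}
Choose $\lm$ with $\lm^2=m^2-z^2$ and $\re\lm\ge0$, and put $S:=|z+m|+|z-m|$. Then
\[
A^2=\lm^2,\qquad \|\lm\pm A\|\le S,
\]
the latter because the squared moduli of the entries of $\lm\pm A$ add up to $S^2$.

\smallskip
\emph{Step 1: the inequality \eqref{eq:key}.}
Let $Hf=zf$ with $f\ne0$, and set $h:=-\I\sigma_1Vf$. The functions $f_\pm:=(\lm\pm A)f$ satisfy
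\[
f_++f_-=2\lm f,\qquad \big(\e^{\mp\lm x}f_\pm\big)'=\e^{\mp\lm x}(\lm\pm A)h .
\]
Let $a\le x\le b$. Integrate the equation for $f_-$ over $[a,x]$ and the one for $f_+$ over $[x,b]$. Since $\re\lm\ge0$, this gives
\[
|f_-(x)|\le S|f(a)|+S\int_a^x|h|\rd y,\qquad
|f_+(x)|\le S|f(b)|+S\int_x^b|h|\rd y .
\]
Add the two inequalities, use $\int_a^b|h|\rd y\le v\max_{[a,b]}|f|$, and maximize over $x$:
\[
\big(2|\lm|-vS\big)\max_{[a,b]}|f|\le S\big(|f(a)|+|f(b)|\big).
\]
As $f\in L^2$, the right hand side tends to zero along suitable sequences $a\to-\infty$, $b\to\infty$. Hence $2|\lm|\le vS$, which is \eqref{eq:key}.

\smallskip
\emph{Step 2: the disks.}
With $D:=\big||z+m|-|z-m|\big|$ we have
\[
S^2-D^2=4|\lm|^2,\qquad S^2+D^2=4(|z|^2+m^2),\qquad SD=4m\,|\re z| .
\]
By the first identity, \eqref{eq:key} means $D\ge\gamma S$. By the other two and $x_0^2-r_0^2=1$,
\begin{equation}\label{eq:factor}
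\begin{split}
\tfrac14(D-\gamma S)(D-\gamma^{-1}S)&=|z|^2+m^2-2mx_0|\re z|\\
&=\min_\pm|z\pm mx_0|^2-m^2r_0^2 .
\end{split}
\end{equation}
Since $\gamma S\le D\le S\le\gamma^{-1}S$, the left hand side is nonpositive. This proves \eqref{eq:disks}.

\smallskip
\emph{Step 3: the spectrum for $m=0$.}
Let $z$ be real, so that $A=\I z\sigma_1$ is skew-Hermitian. A solution of \eqref{eq:ode} with $g=0$ and $|f(0)|=1$ then satisfies $|(\log|f|)'|\le\|V(x)\|$, and so $\e^{-v}\le|f|\le\e^{v}$ on $\R$. Thus $z$ is not an eigenvalue. For $0\ne\chi\in C_c^\infty(\R)$, the functions $f_n:=\chi(\cdot/n)f$ lie in $\dom(H)$, and $(H-z)f_n=-\I n^{-1}\chi'(\cdot/n)\sigma_1f$. Hence $\|(H-z)f_n\|_2/\|f_n\|_2=O(1/n)$, and $z\in\sigma(H)$.

Let $z$ be nonreal. Then
\begin{equation}\label{eq:good}
\re\lm>0,\qquad S=2|\lm|,
\end{equation}
and we show that these two properties imply $z\in\rho(H)$. By Step 1, $H-z$ is injective. The matrix function
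\[
G(x):=\frac{\e^{-\lm|x|}}{2\lm}\,(\lm\sgn x-A)\,\I\sigma_1
\]
satisfies $G'=AG+\I\sigma_1\delta_0$ and $\|G(x)\|\le\e^{-|x|\re\lm}$. Since $v<1$, for each $g\in L^2$ the map
\begin{equation}\label{eq:fix}
f\mapsto G*(g-Vf)
\end{equation}
is a contraction of $L^\infty(\R,\C^2)$. Its fixed point $f$ solves \eqref{eq:ode}, and by Young's inequality
\[
(1-v)\|f\|_\infty\le\|G\|_2\|g\|_2,\qquad
\|f\|_2\le\|G\|_1\|g\|_2+v\|G\|_2\|f\|_\infty .
\]
So $H-z$ is surjective and has a bounded inverse.
\end{proof}

\begin{remark}
The disks in \eqref{eq:disks} are those of \cite{CLT}, since
\[
x_0^2-\frac12=r_0^2+\frac12=\frac{\gamma^4+1}{4\gamma^2}=\frac{v^4-2v^2+2}{4(1-v^2)} .
\]
They are disjoint for $m>0$ because $x_0-r_0=\gamma>0$. In \cite{CLT} a disk of radius zero is taken to be empty. The inclusion also holds with this convention: $mr_0=0$ means $m=0$ or $V=0$, and in both cases there are no eigenvalues.
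\end{remark}

\begin{remark}
The journal version of \cite{CLT} allows a complex mass. Steps 1 and 2 cover this case too. In Step 2 one only writes $|m|^2$ for $m^2$ and $|\re(\overline mz)|$ for $m|\re z|$, and the radius becomes $|m|r_0$.
\end{remark}

\section{Sharpness of Theorem \ref{thm:main} and the optimal disks}\label{sec:sharp}

In this section we follow the direction of the eigenfunction instead of its size, which leads to smaller disks. We keep the notation $A$, $\lm$, $S$, $D$. For $z\ne\pm m$, define
\[
\theta=\theta(z)\in(0,\pi/2],\qquad \sin\theta=2|\lm|/S,\quad\cos\theta=D/S .
\]
The vectors $(\I(z+m),\pm\lm)^t$ are eigenvectors of $A$ for the eigenvalues $\pm\lm$, of squared length $|z+m|S$. The corresponding unit vectors $e_\pm$ therefore satisfy
\[
|\det(e_+,e_-)|=\sin\theta,\qquad |(e_+,e_-)|=\cos\theta .
\]
Thus $\theta$ is the angle between the two eigendirections of $A$, and \eqref{eq:key} says that $\|V\|_1\ge\sin\theta$.

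\begin{theorem}\label{thm:sharp}
Let $V\in L^1(\R,\C^{2\times2})$. Then $\|V\|_1\ge\theta(z)$ for every eigenvalue $z\ne\pm m$ of $H$. In particular, if $\|V\|_1<\pi/2$, then \eqref{eq:disks} holds with $\gamma:=\cos\|V\|_1$.
\end{theorem}

\begin{proof}
Let $f$ be an eigenfunction. It has no zeros, by uniqueness for \eqref{eq:ode}. Write $f=\alpha e_++\beta e_-$ and $h:=-\I\sigma_1Vf=h_+e_++h_-e_-$, so that
\[
\alpha'=\lm\alpha+h_+,\qquad\beta'=-\lm\beta+h_- .
\]
Put $w:=|\alpha|+|\beta|\e^{\I\theta}$. Then $|w|\ge|f|>0$, and $\varphi:=\arg w\in[0,\theta]$ is locally absolutely continuous. Almost everywhere on the set where $\alpha\beta\ne0$,
\[
\varphi'=\frac{|\alpha\beta|\sin\theta}{|w|^2}\,\re\Big(\frac{\beta'}\beta-\frac{\alpha'}\alpha\Big)
\le\frac{|\alpha h_--\beta h_+|\sin\theta}{|w|^2}
=\frac{|\det(f,h)|}{|w|^2}\le\|V(x)\| .
\]
Where $\alpha\beta=0$, the function $\varphi$ takes one of its extreme values $0$, $\theta$, so its derivative vanishes if it exists. Hence $\varphi(b)-\varphi(a)\le\|V\|_1$ whenever $a<b$.

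By Cramer's rule, $|\alpha|\sin\theta\le|f|$ and $|h_+|\sin\theta\le|h|$. Suppose that $|\alpha|\ge\varepsilon|f|$ near $+\infty$ for some $\varepsilon>0$. Then $(\log|\alpha|)'\ge-\|V(x)\|/(\varepsilon\sin\theta)$ there. So $|\alpha|$, and with it $|f|$, stays away from zero, which contradicts $f\in L^2$. Consequently $|\alpha|/|w|\to0$, and thus $\varphi\to\theta$, along a sequence $b\to+\infty$. The same argument for $\beta$ near $-\infty$ shows that $\varphi\to0$ along a sequence $a\to-\infty$. It follows that $\theta\le\|V\|_1$.

If $\|V\|_1<\pi/2$, we obtain $D\ge S\cos\|V\|_1$, which is also true for $z=\pm m$. Now apply \eqref{eq:factor}.
\end{proof}

The next example shows that Theorem \ref{thm:sharp} cannot be improved.

\begin{example}
Let $z\notin(-\infty,-m]\cup[m,\infty)=\sigma(H_0)$, so that $\re\lm>0$. After a change of phase, $e_-=e_+\cos\theta+\nu\sin\theta$ with a unit vector $\nu\perp e_+$. For $\ell>0$ let
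\[
f(x):=\begin{cases}
\e^{\lm x}e_+,&x\le0,\\
e_+\cos(\theta x/\ell)+\nu\sin(\theta x/\ell),&0\le x\le\ell,\\
\e^{-\lm(x-\ell)}e_-,&x\ge\ell .
\end{cases}
\]
Set $V:=\I\sigma_1(f'-Af)f^*$ on $[0,\ell]$, where $|f|=1$, and $V:=0$ elsewhere. Then $Hf=zf$ by \eqref{eq:ode}, and $\|V\|_1\le\theta+\ell\|A\|$. Letting $\ell\to0$ and using Theorem \ref{thm:sharp}, we find
\[
\inf\{\|V\|_1: z\in\sigma_{\rm p}(H_0+V)\}=\theta(z).
\]
By \eqref{eq:factor}, a point $z\in\rho(H_0)$ in the interior of the disks with $\gamma=\cos v$ has $\theta(z)<v$. It is therefore an eigenvalue for some $V$ with $\|V\|_1<v$. If $v>\pi/2$, this is true of every $z\in\rho(H_0)$.
\end{example}

\begin{remark}
The example in \cite[Section 3]{CLT} that reaches the boundary of the larger disks is a point interaction and not an integrable potential, so it does not conflict with Theorem \ref{thm:sharp}. The two enclosures agree to leading order as $\|V\|_1\to0$, in accordance with the weak coupling asymptotics of \cite{CS}.
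\end{remark}

\section{The definition of $H$ for unbounded potentials}\label{sec:def}

The proofs above use only the differential expression \eqref{eq:H}. In \cite[Section 6]{CLT}, the operator is instead defined by prescribing its resolvent as
\[
R(z):=R_0(z)-\overline{R_0(z)V_2}\,(I+Q(z))^{-1}V_1R_0(z),\qquad Q(z):=\overline{V_1R_0(z)V_2},
\]
at the points where $I+Q(z)$ is invertible. Here $R_0(z):=(H_0-z)^{-1}$, the bar denotes the closure, and $V=V_2V_1$ is the factorization given by the polar decomposition, for which $\|V_1(x)\|^2=\|V_2(x)\|^2=\|V(x)\|$. We verify that both definitions give the same operator under the hypothesis $v<1$ of Theorem \ref{thm:main}.

The point $z=\I$ satisfies \eqref{eq:good} for every $m\ge0$. So, by Step 3, $(H-\I)^{-1}g$ is the unique bounded fixed point of \eqref{eq:fix}, and $R_0(\I)g=G*g$. Since $G\in L^2$, $\|G\|_\infty\le1$ and $\|V_2u\|_1\le v^{1/2}\|u\|_2$, the two closures are the bounded operators $u\mapsto G*(V_2u)$ and $u\mapsto V_1(G*(V_2u))$, and $\|Q(\I)\|\le v<1$. Given $g\in L^2$, put
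\[
u:=(I+Q(\I))^{-1}V_1R_0(\I)g,\qquad f:=R(\I)g=G*(g-V_2u).
\]
Then $f$ is bounded and $V_1f=V_1R_0(\I)g-Q(\I)u=u$. Hence $V_2u=Vf$, and $f$ is the fixed point of \eqref{eq:fix}. Thus $R(\I)=(H-\I)^{-1}$, and the two operators coincide.

\end{document}
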